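\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{\textbf{Steady supersonic shear flows are structurally stable uniformly in the viscosity}}
\author{Claude}
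\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the steady compressible Navier--Stokes equations with viscosity $\e$ in a channel $(0,L)\times(0,2)$ with moving walls. The velocity is prescribed on the whole boundary and the density at the inflow. For every $L>0$ and every supersonic shear flow, we prove existence and local uniqueness for all boundary data in a neighborhood of the shear flow whose size does not depend on $\e$. The only compatibility condition is continuity at the corners. We also allow a mismatch of any size at the walls, as long as the inflow profile is supersonic. As $\e\to0$, the solution is uniformly approximated by the sum of a supersonic Euler flow, two nonlinear Prandtl layers and an outflow layer.
\end{abstract}

\section{Introduction}

This paper concerns steady viscous flows near a supersonic shear flow in $\Omega=(0,L)\times(0,2)$. The unknown $W=(\rho,\bu)$, $\bu=(u,v)$, is a function of $(x,y)$ and solves
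\begin{equation}\label{ns}
\dv(\rho\bu)=0,\qquad \rho\bu\cdot\nabla\bu+\nabla P=\e\cL\bu,\qquad \cL=\Delta+\lambda\nabla\dv .
\end{equation}
Here $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\lambda>0$, and $\e$ is the inverse Reynolds number. We write $\Gamma_{in}$ and $\Gamma_{out}$ for the sides $x=0$ and $x=L$, and call the other two sides the walls. The boundary conditions are
\begin{equation}\label{bc}
W=W_{in}\ \text{on }\Gamma_{in},\qquad \bu=\bu_{out}\ \text{on }\Gamma_{out},\qquad \bu=(V_j,0)\ \text{on }\{y=2j\},\ j=0,1,
\end{equation}
with constants $V_0,V_1$. We always assume that the boundary velocity is continuous:
\begin{equation}\label{com}
\bu_{in}(2j)=\bu_{out}(2j)=(V_j,0),\qquad j=0,1 .
\end{equation}
A solution means a pair $(\rho,\bu)\in W^{1,p}(\Omega)\times W^{2,p}(\Omega)$ with $\rho>0$. The range of $p$ comes from the theory of the Lam\'e system in polygons (\cite{Gr}, \cite[Chapter 3]{KMR}): there is $p_*=p_*(\lambda)>2$, determined by the first singular exponent at a right angle, such that for $2<p<p_*$ and every rectangle $Q$,
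\begin{equation}\label{lame}
\cL:\ W^{2,p}(Q)\cap W_0^{1,p}(Q)\to L^p(Q)\quad\text{is an isomorphism.}
\end{equation}
We fix such a $p$.

For incompressible fluids, the steady Prandtl expansion was justified over a moving plate in \cite{GN} and over a plate at rest in \cite{GM,GI,IM}. Shear flows without mismatch were treated in \cite{IZ}. For compressible fluids, steady Prandtl layers have been justified in subsonic regimes \cite{GW,LYZ}. Layers of width $\e$ at noncharacteristic boundaries are classical in evolution problems \cite{GG}. For recent work on inflow and outflow problems in one dimension or with radial symmetry, see \cite{MZ,HM,MV}.

The closest work is that of Jiang and Zhou \cite{JZ}. They consider a supersonic shear flow
\[
W^0=(\rho^*,\mathbf U^0),\qquad \mathbf U^0=(U(y),0),\qquad \min U>c:=\sqrt{P'(\rho^*)},
\]
and construct a solution with $\|W^\e-W^0\|_{L^\infty}\le C\e$ under three restrictions. The channel is short, $L\ll1$. There is no mismatch, $V_j=U(2j)$. Finally, the data lie within $O(\e^{5/2-2/p+})$ in $C^2$ of the traces of a particular approximate solution. We remove all three. Our first result reads as follows.

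\begin{theorem}\label{main1}
Let $L>0$ and $U\in C^4([0,2])$ with $\min U>c$. There are $\delta_1,\e_0,\kappa_0,C>0$ with the following property. If $0<\e\le\e_0$, \eqref{com} holds, and
\[
\delta_*:=\|W_{in}-W^0\|_{C^2}+\|\bu_{out}-\mathbf U^0\|_{C^2}\le\delta_1,
\]
then \eqref{ns}--\eqref{bc} has exactly one solution $W^\e$ with $\|W^\e-W^0\|_{L^\infty}\le\kappa_0$. It satisfies
\[
\|W^\e-W^0\|_{L^\infty}\le C(\delta_*+\e),\qquad \|W^\e-W^e\|_{L^2}\le C\e^{1/4},
\]
where $W^e$ is the Lipschitz solution near $W^0$ of the steady compressible Euler equations with $W^e=W_{in}$ on $\Gamma_{in}$ and $v^e=0$ on the walls.
\end{theorem}

Theorem \ref{main1} is a special case of a result with strong boundary layers. Put $Y_0=y/\se$, $Y_1=(2-y)/\se$, $d(y)=\se+\min(y,2-y)$, and
\[
|f|_{in}=\|f\|_{W^{2,1}}+\se\|f''\|_{L^\infty},\qquad |f|_{out}=\big\||f|+d|f'|+\e d|f''|\big\|_{L^\infty}.
\]
Fix $u_*>c$ and arbitrarily large constants $A,A_1$. Let $\phi_0,\phi_1\in C^3([0,\infty))$ be supported in $[0,A]$, and assume
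\begin{gather}
\|U\|_{C^4}\le A,\quad \|\phi_j\|_{C^3}\le A,\quad U\ge u_*,\quad U(2j)+\phi_j\ge u_*,\label{H1}\\
W_{in}=W^e_{in}+\big(0,\phi_0(Y_0)+\phi_1(Y_1),0\big),\qquad \delta:=|W_{in}^e-W^0|_{in}\le\delta_0.\label{H2}
\end{gather}
Thus $V_j=u^e_{in}(2j)+\phi_j(0)$ can be any supersonic speed. Let $W^e$ be the Euler flow with inflow data $W_{in}^e$. At the lower wall let $(\mathsf u,\mathsf v)(x,Y)$ solve the Prandtl system, with $\rho_w=\rho^e(x,0)$,
\begin{equation}\label{prandtl}
\begin{cases}
(\rho_w\mathsf u)_x+(\rho_w\mathsf v)_Y=0,\qquad \rho_w(\mathsf u\mathsf u_x+\mathsf v\mathsf u_Y)+P(\rho_w)_x=\mathsf u_{YY},\\
(\mathsf u,\mathsf v)|_{Y=0}=(V_0,0),\quad \mathsf u|_{Y=\infty}=u^e(x,0),\quad \mathsf u|_{x=0}=u^e_{in}(0)+\phi_0 .
\end{cases}
\end{equation}
Set $u_0^p=\mathsf u-u^e(x,0)$, and define $u_1^p$ in the same way at the upper wall. These profiles are constructed in Section 2. With the cut-off $\chi$ fixed below, put
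\[
W^s=W^e+\big(0,\ \chi(y)u_0^p(x,Y_0)+\chi(2-y)u_1^p(x,Y_1),\ 0\big).
\]
At the outflow we assume
\begin{equation}\label{H3}
|\bu_{out}|_{out}\le A_1,\qquad \|\bu_{out}-\bu^s(L,\cdot)\|_{L^\infty}\le\delta_0 .
\end{equation}
Data satisfying \eqref{com}, \eqref{H1}, \eqref{H2} and \eqref{H3} are called \emph{admissible}. They may depend on $\e$. Their total amplitude, which need not be small, is
\[
\sigma=\e+\delta+\|\phi_0\|_{C^3}+\|\phi_1\|_{C^3}+|\bu_{out}-\mathbf U^0|_{out}.
\]
Finally, for a state $W_-$ with $u_-^2>P'(\rho_-)$, $m=\rho_-u_->0$, and a small $\alpha\in\mathbb R^2$, let $W(\xi)$, $\xi\le0$, solve
\begin{equation}\label{ode}
\rho u=m,\quad (1+\lambda)u'=m(u-u_-)+P(\rho)-P(\rho_-),\quad v'=m(v-v_-),
\end{equation}
with $\bu(0)=\bu_-+\alpha$. The outflow layer is $W^{out}(\xi;W_-,\alpha)=W(\xi)-W_-$.

\begin{theorem}\label{main2}
Let $L,A,A_1>0$ and $u_*>c$. There are $\delta_0,\e_0,\kappa_0,C>0$ such that, for $0<\e\le\e_0$ and all admissible data, \eqref{ns}--\eqref{bc} has exactly one solution $W^\e$ with
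\begin{equation}\label{class}
|\rho^\e-\rho^*|\le\kappa_0,\qquad u^\e\ge u_*-\kappa_0 .
\end{equation}
With $\beta=\frac{p-2}{32(p-1)}$, it satisfies
\begin{gather}
\Big\|W^\e-W^s-W^{out}\Big(\frac{x-L}{\e};\,W^s(L,y),\,\bu_{out}(y)-\bu^s(L,y)\Big)\Big\|_{L^\infty(\Omega)}\le C\e^{\beta},\label{exp}\\
\|W^\e-W^0\|_{L^\infty(\Omega)}\le C\sigma,\qquad \|W^\e-W^e\|_{L^2(\Omega)}\le C\e^{1/4}.\label{rates}
\end{gather}
\end{theorem}

\begin{remark}
The data of \cite{JZ} are admissible with $\sigma=O(\e)$, so \eqref{rates} extends their $L^\infty$ bound to every $L$. We do not reprove their gradient estimates, which fail for general data because of the layers. The powers of $\e$ in Theorem \ref{main1} are sharp. If $W^\e-W^0=o(\e)$, then dividing the momentum equation by $\e$ gives $U''=0$. If the data are fixed and $u_0^p\not\equiv0$, then \eqref{exp} gives $\|W^\e-W^e\|_{L^2}\gtrsim\e^{1/4}$.
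\end{remark}

\begin{remark}
Some restriction on $\bu_{out}$ is necessary; see Remark \ref{slow}. We do not determine the largest possible outflow layer, and $\beta$ is not meant to be optimal. Walls at rest or at subsonic speed are not covered.
\end{remark}

We comment on the proof. In the usual energy estimate a Prandtl layer $\bar u$ produces the term $\bar u_y(u-\bar u)(v-\bar v)$, where $\bar u_y\sim\e^{-1/2}$. We avoid this term by comparing the solution with the approximate solution at equal values of the stream function, and by dividing the relative energy by $\bar u$. The resulting nonlinear identity (Lemma \ref{identity}) contains no normal derivative of $\bar u$. Since the flow is supersonic, a decreasing weight in $x$ produces a positive term, and the weight may vary on the scale $\e$. Such weights absorb the outflow layer and control the unknown exit points of the streamlines. They also show that an error $o(\se)$ in the equations makes the remainder small in mean square on every square of side $\e$. A regularity estimate on that scale turns this into a uniform bound. Existence then follows by continuation in the data, a step in which the constants may depend on $\e$.

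Several ingredients have earlier sources. The relative energy method is that of \cite{D,FJN}. Weighted relative entropies for contact discontinuities appear in \cite{SV,KVW}, division by the background velocity in \cite{GN,GI}, and weights adapted to a viscous layer in \cite{Go}. Stream function coordinates are standard for the Prandtl system \cite{OS} and for supersonic Euler flows \cite{HKWX}. From \cite{JZ} we take the use of a decreasing weight and the idea of bounding $\nabla\bu_x$ by $\rho_x$ and traces of $\rho$. The damped equation for the normal derivative of the density goes back to \cite{MN}.

Section 2 constructs the approximate solution. Section 3 treats a linear problem on the scale $\e$. Section 4 contains the nonlinear estimate and the proofs of the theorems. The parabolic estimates are in the appendix.

\medskip
\noindent{\sc Notation.} We write $f\ls g$ or $f=O(g)$ if $|f|\le Cg$, where $C$ depends only on $L$, $A$, $A_1$, $u_*$, $\rho^*$, $a$, $\gamma$, $\lambda$, $p$. In particular $\sigma\ls1$. Constants $C_\e$ may also depend on $\e$. The $L^2$ norm is $\|\cdot\|$, and $O_2(R)$ denotes a function with $L^2$ norm $O(R)$. The smooth function $0\le\chi\le1$ equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. We always take $\delta_0$ small, and then $\e_0$ small. We set
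\begin{gather*}
h=\e^{3/8},\qquad R=\sigma\e^{9/16}=\sigma h^{3/2}=\sigma\e^{3/4}h^{-1/2},\\
\cK_\kappa=\{|\rho-\rho^*|\le\kappa,\ |v|\le\kappa,\ u_*-\kappa\le u\le2A+\kappa\}.
\end{gather*}
The number $\kappa_0$ is fixed so small that $u>\sqrt{P'(\rho)}$ on $\cK_{\kappa_0}$, and that the hyperbolicity property in Section 2.1 and the inequality \eqref{coer} hold.

\section{Asymptotic expansion around shear flows}

\subsection{Von Mises variables}

Let $W$ be a solution with values in $\cK_{\kappa_0}$. Define $\psi$ by $\psi_y=\rho u$, $\psi_x=-\rho v$, $\psi(0,0)=0$. Then $(x,y)\mapsto(x,\psi)$ is a $C^1$ diffeomorphism, bi-Lipschitz uniformly in $\e$, from $\Omega$ onto
\[
\Sigma=(0,L)\times(0,M),\qquad M=\int_0^2\rho_{in}u_{in}\,dy .
\]
The rectangle $\Sigma$ depends only on the data. On it we write $D=(\p_x,\p_\psi)$, $\Dv$ for the corresponding divergence, and $d=\se+\min(\psi,M-\psi)$. Note that $\|1/d\|\ls\e^{-1/4}$. Let $i(\rho)$ be the enthalpy, $i'=P'/\rho$, and put
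\begin{gather*}
\tau=\frac1{\rho u},\qquad\theta=\frac vu,\qquad B=\frac12|\bu|^2+i(\rho),\\
F=(\tau,\,u+\tau P,\,v),\qquad G=(-\theta,\,-\theta P,\,P),\qquad \Lambda=(-uP,\,u,\,v).
\end{gather*}
We have $\nabla=\Pi D$ with $\Pi=\left(\begin{smallmatrix}1&-\rho v\\0&\rho u\end{smallmatrix}\right)$, and $dx\,dy=\tau\,dx\,d\psi$. Hence \eqref{ns} becomes
\begin{equation}\label{vm}
\cN(W):=\cE(W)-\e\big(0,\Dv(\cA(W)D\bu)\big)=0,\qquad \cE=(\cE_0,\cE_1,\cE_2)=\p_xF+\p_\psi G,
\end{equation}
where $\cA(W)\mathsf m=\tau\big(\mathsf m\Pi^T+\lambda\operatorname{tr}(\mathsf m\Pi^T)I\big)\Pi$ for a $2\times2$ matrix $\mathsf m$. On $\cK_{\kappa_0}$,
\begin{equation}\label{struct}
\cA(W)\mathsf m:\mathsf m\gtrsim|\mathsf m|^2,\qquad \Lambda\cdot \mathrm dF=\mathrm dB,\qquad\Lambda\cdot \mathrm dG=0 .
\end{equation}
In particular $\Lambda\cdot\cE(W)=B_x$ for every Lipschitz function $W$.

We also use the state variables $X=(Z,B)$, $Z=(P,\theta)$, which determine $W$ smoothly. With $\cF(X)=(\tau,v)$ and $JZ=(-\theta,P)$,
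\[
(\cE_0,\cE_2)=\p_x\cF(X)+JZ_\psi .
\]
Let $H=\p_Z\cF$ and $\mathsf A=H^{-1}J$. At $W=(\rho^*,u,0)$ we have $H=\operatorname{diag}\big(-\frac{u^2-c^2}{\rho^{*2}u^3c^2},u\big)$. So on $\cK_{\kappa_0}$ the matrix $\mathsf A$ has eigenvalues $\lambda_-<0<\lambda_+$, and both eigenvectors have a nonzero second component.

\subsection{Euler profiles}

\begin{lemma}\label{hyp}
Let $L'\le L+1$. On $(0,L')\times(0,M)$ let $X$ take its states in $\cK_{\kappa_0}$, and let $|DX|+|\mathsf E|\ls1$. If $z$ is a bounded solution of $z_x+\mathsf A(X)z_\psi=\mathsf Ez+\mathsf f$ with $z_2=\mathsf b$ on the walls, then for $r=2,\infty$,
\[
\sup_\psi\|z(\cdot,\psi)\|_{L^r}\ls\|z(0,\cdot)\|_{L^r}+\|\mathsf b\|_{L^r}+\|\mathsf f\|_{L^r}.
\]
\end{lemma}

\begin{proof}
The components $z_\pm$ along the eigenvectors satisfy $(\p_x+\lambda_\pm\p_\psi)z_\pm=O(|z|+|\mathsf f|)$. At each wall the incoming component is bounded by a constant times the outgoing one, plus $C|\mathsf b|$. After multiplying $z_\pm$ by fixed positive functions of $\psi$, this constant is as small as we wish. Integration along characteristics gives the case $r=\infty$. The energy identity and Gronwall's inequality bound $\sup_x\|z(x,\cdot)\|$ and the $L^2$ norms on the walls. The energy identity for each component on $(0,L')\times(0,\psi)$ then gives the case $r=2$, because $|\lambda_\pm|\gtrsim1$.
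\end{proof}

Let $y_0(\psi)$ be the inverse of $y\mapsto\int_0^y\rho_{in}u_{in}$. Put
\[
\hat W=W^0\circ y_0=(\rho^*,\hat U,0),\qquad Z_{in}=Z(W_{in}\circ y_0),\qquad Z^*=(P(\rho^*),0).
\]
Since $\|y_0''\|_{L^1}\ls1$ and $|v_{in}|\ls\delta\min(y,2-y)$, we have $\|Z_{in}-Z^*\|_{W^{2,1}}\ls\delta$. Extend $P$ evenly and $\theta$ oddly across the walls. The derivative of this periodic extension has variation $O(\delta)$ per period. Its convolution $Z_h$ with an even mollifier of width $h$ therefore satisfies
\begin{equation}\label{moll}
\|Z_h-Z^*\|_{W^{1,\infty}}\ls\delta,\qquad \|Z_h-Z_{in}\|_{L^r}+h^2\|Z_h''\|_{L^r}\ls\delta h^{1+1/r}\quad(r=2,\infty).
\end{equation}
The outer profile $X^o=(Z^o,B^o)$ includes the viscous force of the shear flow. It is defined by
\begin{equation}\label{outer}
\begin{cases}
B^o=B(W^e_{in}\circ y_0)+\e x\Upsilon,\qquad \Upsilon=(U''\circ y_0)/\rho^*,\\
\p_x\cF(X^o)+JZ^o_\psi=0,\qquad Z^o|_{x=0}=Z_h,\qquad\theta^o=0\ \text{on the walls}.
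\end{cases}
\end{equation}

\begin{theorem}\label{euler}
Problem \eqref{outer} has a solution for $0\le x\le L+1$, and for $r=2,\infty$,
\begin{gather}
\|W^o-\hat W\|_{W^{1,\infty}}\ls\delta+\e,\qquad \sup_\psi\|DX^o_x(\cdot,\psi)\|_{L^r}\ls\sigma h^{1/r-1},\label{o1}\\
\Dv(\cA(W^o)D\bu^o)=(\Upsilon/\hat U,0)+O_2(\sigma\e^{-1/4}).\label{o2}
\end{gather}
The Euler flow $W^e$ exists for $0\le x\le L+1$ and satisfies $\|W^e-W^0\|_{W^{1,\infty}}\ls\delta$. It is unique among Lipschitz solutions with values in $\cK_{\kappa_0}$. Let $M^e$ be its mass flux, and let $\check W(x,\psi)$ be its value on the streamline with stream function $M^e\psi/M$. Then $|M-M^e|\ls\se$ and $|W^o-\check W|\ls h$.
\end{theorem}

\begin{proof}
The equation is $Z_x+\mathsf A Z_\psi=\e\Upsilon\mathsf k$, where $\mathsf k=-H^{-1}\p_B\cF$. Extend $B^o$ and $\Upsilon$ evenly and mollify them in $\psi$. This gives a smooth periodic strictly hyperbolic Cauchy problem. Its local solution has the symmetry of the data, and continues as long as its state stays in $\cK_{\kappa_0}$ and its gradient stays bounded \cite{LY}. The bounds below use only the Lipschitz norms of $B^o$ and $\Upsilon$, so this auxiliary mollification can be removed by compactness.

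Suppose that the state is in $\cK_{\kappa_0}$ and $|DZ|\le1$ up to some value of $x$. Put $z=Z_x$, so that $Z_\psi=\mathsf A^{-1}(\e\Upsilon\mathsf k-z)$. Differentiating in $x$ gives
\[
z_x+\mathsf Az_\psi=\mathsf Q(X;z,\e\Upsilon),\qquad z_2=0\ \text{on the walls},
\]
where $\mathsf Q$ is a quadratic form in $(z,\e\Upsilon)$ with smooth coefficients. Lemma \ref{hyp} gives $|z|\ls\delta+\e$. Hence $|Z-Z^*|+|DZ|\ls\delta+\e$, which closes the bootstrap. Differentiating again and eliminating $z_\psi$, we get
\[
(\p_x+\mathsf A\p_\psi)z_x=O(|z_x|+\delta+\e),\qquad |z_x(0,\cdot)|\ls|Z_h''|+\delta+\e .
\]
Also $|D^2Z|\ls|z_x|+\delta+\e$. Lemma \ref{hyp} and \eqref{moll} now give \eqref{o1} and $\|D^2Z^o\|\ls\sigma h^{-1/2}$.

By \eqref{H2}, $\|(W^e_{in}-W^0)''\|\ls\delta\e^{-1/4}$ and $|y_0''|\ls1/d$. Thus $\|D^2(W^o-\hat W)\|\ls\sigma\e^{-1/4}$, and it suffices to prove \eqref{o2} for $\hat W$. There the left side is $((\rho^*\hat U\hat U')',0)$. Now $\rho^*\hat U\hat U'=(U'\circ y_0)(1+n)$, where $n=\rho^*\hat Uy_0'-1$ satisfies $|n|+d|n'|\ls\sigma$. This proves \eqref{o2}.

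To obtain $W^e$, repeat the first-order estimate with $\phi_j=0$ and $\Upsilon=0$, let the mollification width tend to zero, and return to $y=\int_0^\psi\tau$. The width $\int_0^{M^e}\tau\,d\psi=2$ is conserved because $\tau_x=\theta_\psi$. The problems for $Z^o$ and $\check Z$ have data and coefficient functions which differ by $O(h)$. Lemma \ref{hyp} with $r=\infty$, applied to differences, gives the last estimate and the uniqueness.
\end{proof}

\subsection{Boundary layer correctors}

We describe the lower wall, where $\zeta=\psi/\se$. The upper wall is treated by the reflection $\psi\mapsto M-\psi$, $v\mapsto-v$. Under the change of variables $Y=\int_0^\zeta(\rho_w\mathsf u)^{-1}d\zeta'$, the system \eqref{prandtl} becomes
\begin{equation}\label{bl}
b_x=\rho_w\mathsf u\,b_{\zeta\zeta},\qquad \mathsf u=\sqrt{u_w^2+2b},\qquad b|_{\zeta=0}=\tfrac12(V_0^2-u_w^2),\qquad b|_{x=0}=b^0.
\end{equation}
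Here $(\rho_w,u_w)=(\rho^e,u^e)(x,0)$, and
\[
b^0(\zeta)=u^e_{in}(0)\phi_0(Y)+\tfrac12\phi_0(Y)^2\qquad\text{for}\quad\zeta=\rho_{in}(0)\int_0^Y(u^e_{in}(0)+\phi_0).
\]
Lemma \ref{para} gives a solution $b^e$. The wall values vary by $O(\delta)$, so the maximum principle gives $u_*-C\delta\le\mathsf u\le2A+C\delta$. This defines $u_0^p$, with $|u_0^p|+|\p_Yu_0^p|\ls e^{-Y/C}$. Consequently
\begin{equation}\label{Ws}
|W^s|+d|\p_yW^s|\le C,\qquad\text{with $C$ independent of $A_1$.}
\end{equation}

From now on $b$ and $\mathsf u$ denote the solution of \eqref{bl} with $(\rho_w,u_w)=(\rho^o,u^o)(x,0)$ and with initial value
\[
b^0_h=b^0+c_0\chi(\zeta)+c_1\zeta^2\chi(\zeta/h).
\]
We choose $c_0=O(\delta h)$ and $c_1=O(\sigma)$ so that the compatibility conditions of orders zero and one hold at the corner. Then $\|b_h^0\|_{C^2}\ls\sigma$, $\|b_h^0\|_{H^3}\ls\sigma h^{-1/2}$ and $|b_h^0-b^0|\ls\sigma h$. Lemma \ref{para} and Theorem \ref{euler} give
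\begin{equation}\label{b1}
|b|+|b_x|+|b_\zeta|+|b_{\zeta\zeta}|\ls\sigma e^{-3\zeta},\qquad\|e^\zeta b_{xx}\|_{L^2_{x,\zeta}}\ls\sigma h^{-1/2},\qquad|b-b^e|\ls h .
\end{equation}
The layer changes $\tau$ by $\tau^p=(\rho_w\mathsf u)^{-1}-(\rho_wu_w)^{-1}$. We balance this by adding $\se\,\Theta$ to $\theta$, where
\[
\Theta(x,\zeta)=-\int_\zeta^\infty\frac{\tau^p(x+\se,\zeta')-\tau^p(x,\zeta')}{\se}\,d\zeta',\qquad 0\le x\le L .
\]
By \eqref{o1} and \eqref{b1}, $|\tau_x^p|\ls\sigma e^{-3\zeta}$ and $\|e^\zeta\tau^p_{xx}\|_{L^2_{x,\zeta}}\ls\sigma h^{-1/2}$. Hence
\begin{equation}\label{theta}
\begin{gathered}
|\Theta|+|\Theta_\zeta|+\se|\Theta_x|\ls\sigma e^{-3\zeta},\qquad\|\Theta_x(\cdot,\zeta)\|\ls\sigma h^{-1/2}e^{-\zeta},\\
\|\tau_x^p-\Theta_\zeta\|_{L^2_{x,\zeta}}\ls\sigma\se\,h^{-1/2}.
\end{gathered}
\end{equation}

The wall value of $\Theta$ is removed by an Euler corrector $Z^1=(P^1,\theta^1)$, which solves
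\[
\p_x(H(X^o)Z^1)+JZ^1_\psi=0\ \text{ in }\Sigma,\qquad\theta^1=-\Theta\ \text{ on the walls}.
\]
Its initial value is $(0,-\Theta(0,0)\chi(\psi/h))$, plus the analogous term at the upper wall. The coefficients and data are Lipschitz, and the data agree at the corners. The method of characteristics therefore gives a Lipschitz solution. We have
\[
(\p_x+\mathsf A\p_\psi)Z^1_x=O\big(|Z_x^1|+(1+|X^o_{xx}|)|Z^1|\big).
\]
Lemma \ref{hyp}, applied to $Z^1$ and to $Z^1_x$, gives
\begin{equation}\label{Z1}
|Z^1|+\se|DZ^1|\ls\sigma,\qquad\sup_\psi\|DZ^1(\cdot,\psi)\|\ls\sigma h^{-1/2}.
\end{equation}
Finally, regard $i$ as a function of $P$ and put $B^c=e^{-\zeta}\big(i(P^o+\se P^1)-i(P^o)\big)(x,0)$. We define $W^a$ by
\[
X^a=X^b+\se\,(Z^1,0)+X',\qquad X^b=(Z^o,B^o+b),\qquad X'=(0,\se\,\Theta,B^c).
\]
Here $b,\Theta,B^c$ are multiplied by $\chi(2\psi/M)$, and the corresponding terms for the upper wall are added. The cut-off causes errors $O(\sigma e^{-1/(C\se)})$ in all the norms below, and we omit it from the notation.

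\begin{lemma}\label{Wa}
The function $W^a$ takes values in $\cK_{C(\delta+h)}$, and $\bu^a=(V_j,0)$ on the walls. With $w_0=W^a(0,\cdot)-W_{in}\circ y_0$,
\begin{gather}
|W^a-\hat W|+|W^a_x|+|Z^a_\psi|+d|(W^a-\hat W)_\psi|\ls\sigma,\label{a1}\\
\cN(W^a)=O_2(R)+\se\,(0,\Dv O_2(R)),\qquad\|w_0\|+\e\|w_0'\|\ls R.\label{a2}
\end{gather}
Moreover, let $y$ map $[0,M]$ onto $[0,2]$ with $1\ls y'\ls 1$, and let $|y'-\tau^a(x,\cdot)|\le\iota$ for some $x$. Then
\begin{equation}\label{a3}
|W^a(x,\psi)-W^s(x,y(\psi))|\ls\iota+h .
\end{equation}
\end{lemma}

\begin{proof}
We work in $\psi\le M/2$. At $\psi=0$ we have $\theta^a=0$ and $B^a=\frac12V_0^2+i(P^a)$, which is the wall condition. For $\psi\le h$ we have $u^a=\mathsf u+O(h)$, and for $\psi\ge h$ we have $u^a=u^o+O(h)$. With the maximum principle for $b$, this gives the range of $W^a$. Estimate \eqref{a1} follows from \eqref{o1} and \eqref{b1}--\eqref{Z1}.

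\emph{The inviscid terms.} By Taylor's formula,
\[
\cF(X^a)=\cF(X^b)+\se H(X^o)Z^1+\se\,\mathcal MZ^1+\mathcal M'X',
\]
where $|\mathcal M|\ls e^{-\zeta}+\se$, $|\mathcal M_x|\ls e^{-\zeta}+\se(1+|Z_x^1|)$ and $|\mathcal M'|+|\mathcal M'_x|\ls1$. The $x$-derivative of the last two terms is bounded by a constant times
\[
\se(e^{-\zeta}+\se)(\sigma+|Z_x^1|)+|X'|+|X'_x|=O_2(R).
\]
Here we used \eqref{theta}, \eqref{Z1} and $d\psi=\se\,d\zeta$. If $X^o$ is replaced by $X^o(x,0)$, then $\cF(X^b)-\cF(X^o)$ becomes $(\tau^p,0)$. Therefore
\[
\big|\p_x\big(\cF(X^b)-\cF(X^o)\big)-(\tau_x^p,0)\big|\ls\sigma e^{-3\zeta}\big(\psi+|X_x^o(x,\psi)-X_x^o(x,0)|\big).
\]
By \eqref{o1}, the last factor has $L^2_x$ norm $O(\psi h^{-1/2})$, so the right side is $O_2(R)$. The equations for $Z^o$ and $Z^1$, together with \eqref{theta}, now give
\[
(\cE_0,\cE_2)(W^a)=(\tau_x^p-\Theta_\zeta,0)+O_2(R)=O_2(R).
\]
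Next, $\Lambda\cdot\cE=B_x$ gives $u^a\cE_1(W^a)=\e\Upsilon+b_x+O_2(R)$. Since $u^a=\hat U+O(\sigma)$ and $u^a=\mathsf u+O(\se(1+\zeta))$, we obtain
\begin{equation}\label{E1}
\cE_1(W^a)=\e\Upsilon/\hat U+\rho_wb_{\zeta\zeta}+O_2(R).
\end{equation}

\emph{The viscous terms.} The matrix $\cA(W)D\bu$ is linear in $DX$ with smooth coefficients. At $\theta=0$, the coefficient of $B_\psi$ is $\rho\,e_1\otimes e_2$. Thus
\[
\cA(W^a)D\bu^a=\cA(W^o)D\bu^o+\frac{\rho_wb_\zeta}{\se}\,e_1\otimes e_2+O\big(\sigma e^{-\zeta}+\se(\sigma+|DZ^1|)\big).
\]
The last term is $O_2(\sigma\e^{1/4})$, hence $O_2(R/\se)$. By \eqref{o2}, applying $\e\Dv$ to the first two terms cancels the main terms of \eqref{E1}. This proves the first part of \eqref{a2}.

\emph{The inflow values.} By \eqref{moll}, $\|Z^a(0,\cdot)-Z_{in}\|\ls\sigma(h^{3/2}+\sqrt{\e h}+\e^{3/4})$. The function $(B(W_{in})-B(W^e_{in}))\circ y_0$ differs from $b^0(\zeta)$ by $O(\sigma\se)$, and both are supported in $\zeta\ls1$. So the error in $B$ has norm $O(\sigma h\e^{1/4})$. Hence $\|w_0\|\ls R$. Also $|w_0'|\ls\sigma/d$, which gives $\e\|w_0'\|\ls R$.

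\emph{Proof of \eqref{a3}.} Let $\mathsf u^e(x,\zeta)$ and $Y^e(x,\zeta)$ be the velocity and the variable $Y$ associated with $b^e$. By Theorem \ref{euler} and \eqref{b1},
\[
W^a=\check W+(0,\mathsf u^e-u^e(x,0),0)+O(h).
\]
Integrate the corresponding formula for $\tau^a$ from $0$ to $\psi$. We find that $y(\psi)$ is within $O(\iota+h)$ of the height of the Euler streamline, and that
\[
y(\psi)/\se=Y^e(x,\zeta)+O\big((\iota+h+\se\,\zeta)\zeta\big).
\]
Both $y/\se$ and $Y^e$ are comparable to $\zeta$. Since $W^e$ is Lipschitz and $\p_Yu_0^p$ decays exponentially, \eqref{a3} follows.
\end{proof}

\subsection{The approximate solution}

At $W_-\in\cK_{\kappa_0}$, the linearization of \eqref{ode} has the positive eigenvalues $m$ and $\frac{m}{1+\lambda}(1-P'(\rho_-)/u_-^2)$. So there is $\mu\in(0,1]$ such that, for small $\alpha$, the function $W^{out}$ and its derivatives of order at most three in $(\xi,W_-,\alpha)$ are $O(e^{\mu\xi})$. Also $W^{out}=0$ for $\alpha=0$. From now on $\xi=(x-L)/\e$. Define
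\begin{gather*}
\cI f(\psi)=\int_0^\psi f-\frac\psi M\int_0^Mf,\qquad \bar y=\frac{2\psi}M+\cI\tau^a(L,\cdot),\qquad\alpha=\bu_{out}\circ\bar y-\bu^a(L,\cdot),\\
W^l=W^{out}(\xi;W^a(L,\psi),\alpha(\psi)),\qquad\bar W=W^a+W^l .
\end{gather*}

\begin{theorem}\label{app}
The map $\bar y$ takes $[0,M]$ onto $[0,2]$, and $1\ls\bar y'\ls1$. The function $\bar W$ is Lipschitz with values in $\cK_{C(\delta_0+h)}$. It satisfies $\bar\bu=(V_j,0)$ on the walls, and $\bar\bu=\bu_{out}\circ\bar y$, $\bar\tau=\tau^a$ at $x=L$. Moreover,
\begin{gather}
|\bar W-\hat W|\ls\sigma,\qquad\e|D\bar W|\ls\min(\sigma,\delta_0+h),\label{w1}\\
|\bar W_x|+|\bar Z_\psi|+\e|D\bar W|^2\ls1+(\delta_0+h)\e^{-1}e^{\mu\xi}.\label{w2}
\end{gather}
Finally, $\cN(\bar W)=f+\se\,(0,\Dv g)$ with $f=(f_0,f_1,f_2)$. With $k_0=1+\e^{-1}e^{\mu\xi}$ and $\bar w_0=\bar W(0,\cdot)-W_{in}\circ y_0$,
\begin{equation}\label{w3}
\|k_0^{-1/2}f\|+\|g\|+\|\bar w_0\|+\e\|\bar w_0'\|\ls R .
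\end{equation}
\end{theorem}

\begin{proof}
Integrating the first component of \eqref{a2} over $\Sigma$ gives $\int_0^M\tau^a(L,\cdot)=2+O(R)$. Hence $\bar y'=\tau^a(L,\cdot)+O(R)$. By \eqref{a3} and \eqref{H3}, $|\alpha|\ls\delta_0+h$, so $W^l$ is well defined. Write
\[
\alpha=(\bu_{out}-\mathbf U^0)\circ\bar y+(\mathbf U^0\circ\bar y-\mathbf U^0\circ y_0)+(\hat\bu-\bu^a(L,\cdot)).
\]
Since $\|\bar y-y_0\|_{W^{1,\infty}}\ls\sigma$, we also get $|\alpha|+d|\alpha'|\ls\sigma$. By \eqref{com}, $\alpha$ vanishes at the walls. We conclude that
\[
|W^l|+|W_\xi^l|\ls|\alpha|e^{\mu\xi},\qquad|W^l_\psi|+|W^l_{\xi\psi}|\ls\sigma d^{-1}e^{\mu\xi}.
\]
With Lemma \ref{Wa}, this proves everything except the bounds on $f$ and $g$.

Put $W^\sharp=W^a(L,\psi)+W^l$ and $\mathsf S=\cA(W^\sharp)(\bu^\sharp_\xi\otimes e_1)$. Equation \eqref{ode} says that
\[
F(W^\sharp)-F(W^a(L,\psi))=(0,\mathsf Se_1).
\]
Let $\mathsf r=\sigma d^{-1}(1+|\xi|)e^{\mu\xi}$. Using $|\bar W-W^\sharp|\ls\e|\xi|$ and $|DW^a|\ls1/d$, we find
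\begin{align*}
\cE(\bar W)-\cE(W^a)&=\p_xF(W^\sharp)+O(\mathsf r)=(0,\Dv\mathsf S)+O(\mathsf r),\\
\cA(\bar W)D\bar\bu-\cA(W^a)D\bu^a&=\e^{-1}\mathsf S+O(\mathsf r).
\end{align*}
So $\cN(\bar W)-\cN(W^a)=O(\mathsf r)+\e(0,\Dv O(\mathsf r))$. Since $\se\,\|e^{-\mu\xi/2}\mathsf r\|\ls\sigma\e^{3/4}\le R$, we obtain \eqref{w3}.
\end{proof}

\section{The linearized system}

In this section $(x,y)$ are the stretched variables in $\Omega_\e=\e^{-1}\Omega$, so the viscosity equals one. We identify $W$ with $(s,\bu)$, where $s=\log\rho$. Let $Q$ range over the axis-parallel squares of side $3$ in $\Omega_\e$, let $f_Q$ be the mean of $f$ on $Q$, and put
\[
N(W)=\sup_Q\big(\|\nabla s\|_{L^p(Q)}+\|\nabla\bu\|_{W^{1,p}(Q)}\big),\qquad\osc W=\sup_Q\|(s,\bu)-(s,\bu)_Q\|_{L^2(Q)}.
\]
The Sobolev inequalities on squares give
\begin{equation}\label{mult}
\|\nabla\bu\|_{L^\infty}\ls N(W),\qquad\|fg\|\ls\|g\|_{H^1}\sup_Q\|f\|_{L^p(Q)} .
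\end{equation}
Let $\cS_\kappa$ be the set of $\tilde W\in W^{1,p}\times W^{2,p}$ with values in $\cK_\kappa$, with $\tilde v=0$ on the walls, and with $N(\tilde W)\le\kappa$. Throughout, $\kappa\le\kappa_0$ is sufficiently small, independently of $\e$, and the constants do not depend on it. For $\tilde W\in\cS_\kappa$ and $t\in[0,1]$ we consider
\begin{equation}\label{lin}
\begin{cases}
\tilde\bu\cdot\nabla s+t\dv\bu=f_0,\qquad\tilde\rho\tilde\bu\cdot\nabla\bu+t\tilde\pi\nabla s-\cL\bu=\mathbf f,\\
s=s_b(y)\ \text{on }\Gamma_{in},\qquad\bu=\bu_b\ \text{on }\p\Omega_\e .
\end{cases}
\end{equation}
Here $\tilde\pi=\gamma P(\tilde\rho)=\pi^*+O(\kappa)$ with $\pi^*=\rho^*c^2$. We assume $f_0\in W^{1,p}$, $\mathbf f=(f_1,f_2)\in L^p$ and $s_b,\bu_b\in W^{2,\infty}(\Omega_\e)$, and we put
\[
\mathfrak d=\|s_b'\|_{L^\infty}+\|\nabla\bu_b\|_{W^{1,\infty}} .
\]
Solutions of \eqref{lin} are taken in $W^{1,p}\times W^{2,p}$.

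\subsection{A priori estimates in Hilbert space}

\begin{lemma}\label{L2}
There is $\eta_0>0$ such that, if $s_b=0$ and $\bu_b=0$, then
\[
\|(s,\bu)\|_*:=\|e^{-\eta_0x}s\|+\|e^{-\eta_0x}\bu\|_{H^1}\ls\|e^{-\eta_0x}f_0\|+\|e^{-\eta_0x}\mathbf f\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
Let $\omega=e^{-2\eta_0x}$. Test the equations with $\omega\pi^*s$ and $\omega\bu$, and integrate by parts. The boundary term on $\Gamma_{out}$ is nonnegative. We obtain
\begin{multline*}
\eta_0\int\omega\big(\tilde u(\pi^*s^2+\rho^*|\bu|^2)+2t\pi^*su\big)+\int\omega|\nabla\bu|^2\\
\le C\eta_0\int\omega|\bu||\nabla\bu|+C\kappa\|(s,\bu)\|_*^2+\int\omega(\pi^*f_0s+\mathbf f\cdot\bu).
\end{multline*}
The term with $\kappa$ bounds, by \eqref{mult}, the terms containing $\dv\tilde\bu$, $\tilde\rho-\rho^*$, $\tilde\pi-\pi^*$ or $\nabla\tilde\pi$. The quadratic form on the left is positive definite because $\tilde u\ge u_*-\kappa>c$. Choose $\eta_0$ small, and then $\kappa$ small.
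\end{proof}

\subsection{Estimates in $W^{2,p}$}

The next lemma is a version of the estimate in \cite[Section 3.2]{JZ}. We prove it by reflection.

\begin{lemma}\label{square}
Let $Q$ be a square of side $3$. Suppose that $\mathbf w\in W^{2,p}(Q)\cap W_0^{1,p}(Q)$ and $\cL\mathbf w=\nabla q+\mathbf F$, where $q\in W^{1,p}(Q)$ vanishes on the vertical sides. Then $\|\nabla\mathbf w_x\|_{L^p}\ls\|q_x\|_{L^p}+\|\mathbf F\|_{L^p}$.
\end{lemma}

\begin{proof}
Extend $q$ oddly across the vertical sides and evenly across the horizontal sides. This gives a periodic $W^{1,p}$ function of mean zero. Let $\Phi$ be the periodic solution of $(1+\lambda)\Delta\Phi=q$ with mean zero. Then $\cL\nabla\Phi=\nabla q$, and $\|\Phi_x\|_{W^{2,p}}\ls\|q_x\|_{L^p}$ by the Calder\'on--Zygmund inequality. The function $\Phi_y$ is odd across all four sides. So $\mathbf w'=\mathbf w-(0,\Phi_y)$ vanishes on $\p Q$, and $\cL\mathbf w'=\mathbf F+\cL(\Phi_x,0)$. Apply \eqref{lame} to $\mathbf w'$, and note that $\nabla\p_x\Phi_y$ consists of second derivatives of $\Phi_x$.
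\end{proof}

Cover $\Omega_\e$ by unit squares $Q_j\subset\Omega_\e$ with bounded overlap. Let $Q_j^*\subset\Omega_\e$ be a square of side $3$ which contains all points of $\Omega_\e$ at distance less than $1$ from $Q_j$. For a solution of \eqref{lin} and a square $Q$, put
\begin{align*}
n(Q)&=\|\nabla s\|_{L^p(Q)}+\|\nabla\bu\|_{W^{1,p}(Q)}+\|s_y\|_{L^p(\bar Q\cap\Gamma_{out})},\\
l(Q)&=\|(s,\bu)-(s,\bu)_Q\|_{L^2(Q)}+\|f_0\|_{W^{1,p}(Q)}+\|\mathbf f\|_{L^p(Q)}+\mathfrak d .
\end{align*}

\begin{lemma}\label{Lp}
Let either $\omega=e^{-x}$ and $t\in[0,1]$, or $\omega=e^{-\iota_0|(x,y)-z_0|}$ and $t=1$. Here $z_0$ is any point and $\iota_0>0$ is a small fixed constant. With $\omega_j=\sup_{Q_j}\omega$,
\[
\sum_j\omega_j\,n(Q_j)^p\ls\sum_j\omega_j\,l(Q_j^*)^p .
\]
\end{lemma}

\begin{proof}
Differentiate the first equation of \eqref{lin} in $y$. Eliminate $\p_y\dv\bu$ by the equation for $v$, using $(\cL\bu)_2=(1+\lambda)\p_y\dv\bu+\p_x(v_x-u_y)$. This gives
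\[
\tilde\bu\cdot\nabla s_y+\frac{t^2\tilde\pi}{1+\lambda}s_y=\mathsf g,\qquad|\mathsf g|\ls|\nabla\bu_x|+|\nabla\bu|+\kappa|\nabla s|+|\nabla f_0|+|\mathbf f| .
\]
The field $\tilde\bu$ is $C^1$, tangent to the walls and transversal to vertical lines. Integration along it shows that $s_y$ is continuous in $x$ with values in $L^p_y$. So $n(Q)$ is finite, and we may test with $\omega|s_y|^{p-2}s_y$. For both choices of $\omega$ we have $-\frac1p\dv(\omega\tilde\bu)+\frac{t^2\tilde\pi}{1+\lambda}\omega\gtrsim\omega$. Therefore
\begin{equation}\label{sy}
\int\omega|s_y|^p+\int_{\Gamma_{out}}\omega|s_y|^p\ls\int\omega|\mathsf g|^p+\int_{\Gamma_{in}}\omega\,\mathfrak d^p .
\end{equation}

Fix $j$ and write $Q=Q_j^*$. Call a quantity \emph{negligible} if, for every $\iota>0$, it is at most $(C\kappa+\iota)n(Q)+C_\iota l(Q)$. By interpolation, $\|s-s_Q\|_{L^\infty(Q)}$ and $\|\nabla\bu\|_{L^p(Q)}$ are negligible. The first equation gives $|s_x|\ls\kappa|s_y|+|\nabla\bu|+|f_0|$, so $\|s_x\|_{L^p(Q)}$ is negligible. We claim that $\|\nabla\bu_x\|_{L^p(Q_j)}$ is negligible as well.

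Let $\chi_j$ be a cut-off which equals $1$ on $Q_j$ and is supported within distance $\frac12$ of it. Put $\mathbf w=\chi_j(\bu-\bu_b)$ if $Q$ has a side on $\p\Omega_\e$, and $\mathbf w=\chi_j(\bu-\bu_Q)$ otherwise. Then $\mathbf w=0$ on $\p Q$, and
\[
\cL\mathbf w=\nabla q+\mathbf F,\qquad q=t\pi^*\chi_j(s-s_Q).
\]
By Poincar\'e's inequality and $|\tilde\pi-\pi^*|\ls\kappa$, the norm $\|\mathbf F\|_{L^p(Q)}$ is negligible. The function $q$ vanishes on the vertical sides of $Q$, except possibly on a side $\{x=x_0\}$ contained in $\Gamma_{in}\cup\Gamma_{out}$. In that case let $q^\flat=\chi(|x-x_0|/r)q(x_0,y)$ with $0<r<1$. Then
\[
\|\nabla q^\flat\|_{L^p(Q)}\ls r^{1/p}(n(Q)+\mathfrak d)+r^{-1}\|s-s_Q\|_{L^\infty(Q)} .
\]
Apply Lemma \ref{square} with $q-q^\flat$ and $\mathbf F+\nabla q^\flat$, and choose $r$ small in terms of $\iota$. This proves the claim.

The momentum equations give $|\bu_{yy}|\ls|\nabla\bu_x|+|\nabla\bu|+|\nabla s|+|\mathbf f|$. Combining this with \eqref{sy} and the claim, we get
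\[
\sum_j\omega_jn(Q_j)^p\ls\sum_j\omega_j\big((C\kappa+\iota)n(Q_j^*)+C_\iota l(Q_j^*)\big)^p .
\]
Weights of neighboring squares are comparable, so $\sum\omega_jn(Q_j^*)^p\ls\sum\omega_jn(Q_j)^p$. Taking $\iota$ and $\kappa$ small completes the proof.
\end{proof}

\subsection{Solutions to the linear system}

\begin{theorem}\label{linear}
For $\tilde W\in\cS_\kappa$, problem \eqref{lin} with $t=1$, $f_0=0$, $\mathbf f=0$ has a unique solution $\cT\tilde W$. It is a linear function of $(s_b,\bu_b)\in W^{2,\infty}$, of norm at most $C_\e$. There is $C_1$, independent of $\e$ and $\kappa$, such that
\begin{gather}
N(\cT\tilde W)\le C_1(\osc\cT\tilde W+\mathfrak d),\label{T1}\\
\|\cT\tilde W_1-\cT\tilde W_2\|_*\le C_1N(\cT\tilde W_2)\|\tilde W_1-\tilde W_2\|_* .\label{T2}
\end{gather}
\end{theorem}

\begin{proof}
Subtracting $(s_b,\bu_b)$, we reduce to zero boundary data and general $(f_0,\mathbf f)$. The left side of \eqref{lin} is a bounded operator, affine in $t$, from the Banach space
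\[
\{(s,\bu):\ s\in W^{1,p},\ \tilde\bu\cdot\nabla s\in W^{1,p},\ s|_{\Gamma_{in}}=0,\ \bu\in W^{2,p}\cap W_0^{1,p}\}
\]
to $W^{1,p}\times L^p$. By Lemma \ref{L2}, and Lemma \ref{Lp} with $\omega=e^{-x}$, it is bounded below by $1/C_\e$ for all $t$. At $t=0$ the equations decouple. The transport equation is solved along the $C^1$ flow of $\tilde\bu$. The elliptic operator is an injective compact perturbation of $-\cL$, hence invertible by \eqref{lame}. The method of continuity gives invertibility at $t=1$.

Lemma \ref{Lp} with the second weight gives \eqref{T1}, since $\sum_j\omega_j\ls1$ and $z_0$ is arbitrary. Let $(s_2,\bu_2)=\cT\tilde W_2$. The difference $\cT\tilde W_1-\cT\tilde W_2$ solves \eqref{lin} with coefficients $\tilde W_1$, zero boundary data, and
\[
f_0=(\tilde\bu_2-\tilde\bu_1)\cdot\nabla s_2,\qquad\mathbf f=(\tilde\rho_2\tilde\bu_2-\tilde\rho_1\tilde\bu_1)\cdot\nabla\bu_2+(\tilde\pi_2-\tilde\pi_1)\nabla s_2 .
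\]
Lemma \ref{L2}, together with \eqref{mult} and its dual form, gives \eqref{T2}.
\end{proof}

For admissible data we take $s_b=\log\rho_{in}$ and $\bu_b=(1-x/L)\bu_{in}+(x/L)\bu_{out}$ in the original variables, and then stretch. By \eqref{com}, $\bu_b$ has the correct wall values. By the definition of $\sigma$,
\begin{equation}\label{dd}
\mathfrak d\ls\e+\sigma\se .
\end{equation}
The fixed points of $\cT$ are exactly the solutions of \eqref{ns}--\eqref{bc} which lie in $\cS_\kappa$ after stretching.

\section{Solutions to the nonlinear system}

\subsection{The relative energy}

For two states $W,\bar W$ and a function $f$ of the state, write $[f]=f(W)-f(\bar W)$. Define
\[
E=[B]-\bar\Lambda\cdot[F]=\tfrac12|[\bu]|^2+[i]-\bar u\tau[P].
\]
Suppose that both densities are within $\kappa_0$ of $\rho^*$ and that $u\ge u_*-\kappa_0$. Then $\rho[i]-[P]=(\frac{c^2}{2\rho^*}+O(\kappa_0))[\rho]^2$ and $[P]=(c^2+O(\kappa_0))[\rho]$. Since $u_*>c$, for small $\kappa_0$ we get
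\begin{equation}\label{coer}
\rho uE=u\big(\tfrac12\rho|[\bu]|^2+\rho[i]-[P]\big)+[P][u]\gtrsim|[W]|^2 .
\end{equation}
No smallness of $[\bu]$ is needed here.

\begin{lemma}\label{identity}
Let $W\in W^{1,p}(\Sigma)$ and $\bar W\in W^{1,\infty}(\Sigma)$ take values in $\cK_{\kappa_0}$. Then
\[
\frac1{\bar u}[\Lambda]\cdot\big(\cE(W)-\cE(\bar W)\big)=\p_x\Big(\frac E{\bar u}\Big)+\p_\psi\big([P][\theta]\big)+O\big((|\bar W_x|+|\bar Z_\psi|)\,|[W]|^2\big).
\]
\end{lemma}

\begin{proof}
From $\Lambda\cdot\mathrm dF=\mathrm dB$ we get
\[
E_x=[\Lambda]\cdot[F]_x+\big([\Lambda]\cdot\bar F_x-\bar\Lambda_x\cdot[F]\big).
\]
The same relation shows that $(\p_W\Lambda)^T\p_WF$ is symmetric. So the part of the last bracket which is linear in $[W]$ vanishes, and the bracket is $O(|\bar W_x||[W]|^2)$. Moving $1/\bar u$ inside $\p_x$ causes an error of the same size.

Next, $\Lambda\cdot G_\psi=\bar\Lambda\cdot\bar G_\psi=0$, while
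\[
\bar\Lambda\cdot G_\psi=-\bar u\big([P]\theta_\psi+[\theta]P_\psi\big),\qquad\Lambda\cdot\bar G_\psi=u\big([P]\bar\theta_\psi+[\theta]\bar P_\psi\big).
\]
Hence $[\Lambda]\cdot[G]_\psi=\bar u\,\p_\psi([P][\theta])-[u]\big([P]\bar\theta_\psi+[\theta]\bar P_\psi\big)$. Divide by $\bar u$.
\end{proof}

\begin{theorem}\label{stab}
Let $W$ be a solution with admissible data and with values in $\cK_{\kappa_0}$, regarded as a function on $\Sigma$. Let $\bar W$ be given by Theorem \ref{app}, and put $w=W-\bar W$. Then, for every interval $I\subset[0,L]$ of length $\e$,
\begin{equation}\label{key}
\int_\Sigma|w|^2+\frac1\e\int_I\int_0^M|w|^2\,d\psi\,dx\ls R^2 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the weight.} Let $\eta\in(0,\frac14)$ and $\nu\in(0,\mu]$ be small constants, to be chosen in this order. Put
\[
k(x)=K+\frac\eta\e\big(\mathbf 1_{[0,\e]}+\mathbf 1_I+e^{\nu\xi}\big),\qquad\omega(x)=\exp\Big(-\int_0^xk\Big).
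\]
By \eqref{w2}, we can take $K$ large and $\delta_0,\e_0$ small, in terms of $\eta$, so that
\begin{equation}\label{kk}
|\bar W_x|+|\bar Z_\psi|+\e|D\bar W|^2\le\eta k,\qquad\e k\le4\eta .
\end{equation}
Let $\mathbf g_0,\mathbf g_L$ be the traces of $[\bu]$ at $x=0,L$. They vanish at $\psi=0,M$. Put
\begin{gather*}
\boldsymbol\ell=\chi(x/\e)\mathbf g_0+\chi(-\xi)\mathbf g_L,\qquad \mathbb G=\sum_{z=0,L}\omega(z)\big(\|\mathbf g_z\|^2+\e^2\|\mathbf g_z'\|^2\big),\\
\mathbb D=\int_\Sigma\omega\big(k|w|^2+\e|D[\bu]|^2\big)+\omega(L)\|w(L,\cdot)\|^2 .
\end{gather*}
We test $\cN(W)-\cN(\bar W)=-f-\se(0,\Dv g)$ with $\omega\bar u^{-1}([\Lambda]-(0,\boldsymbol\ell))$. The last two components of this function vanish on $\p\Sigma$, so the viscous terms and $g$ produce no boundary terms.

\emph{Step 2: the energy inequality.} By Lemma \ref{identity}, \eqref{coer} and \eqref{kk}, and since $[\theta]=0$ on the walls, the inviscid terms without $\boldsymbol\ell$ are at least
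\[
(C^{-1}-C\eta)\int_\Sigma\omega k|w|^2+C^{-1}\omega(L)\|w(L,\cdot)\|^2-C\|w(0,\cdot)\|^2 .
\]
For the viscous terms we use
\begin{gather*}
\cA(W)D\bu-\cA(\bar W)D\bar\bu=\cA(W)D[\bu]+O(|D\bar W||w|),\\
D(\omega[\bu]/\bar u)=\omega D[\bu]/\bar u+O\big(\omega(k+|D\bar W|)|w|\big).
\end{gather*}
By \eqref{struct} and $\e(k^2+|D\bar W|^2)\le5\eta k$, the viscous terms without $\boldsymbol\ell$ are at least
\[
C^{-1}\e\int_\Sigma\omega|D[\bu]|^2-C\eta\int_\Sigma\omega k|w|^2 .
\]
We now fix $\eta$ so that the two contributions add up to at least $\mathbb D/C-CR^2$. The constants in the rest of this step and in Step 3 do not depend on $\nu$.

The function $\boldsymbol\ell$ is supported in two strips of width $\e$. On each of them $k$ is comparable to $1/\e$, $\omega$ is comparable to its value at the end of the channel, and $|D\bar W|\le1/\e$. Therefore
\[
\int_\Sigma\Big(\omega k|\boldsymbol\ell|^2+\frac\e\omega|D(\omega\boldsymbol\ell/\bar u)|^2\Big)\ls\mathbb G,\qquad\int_{\rm strips}\frac\omega\e\big(|w|+\e|D[\bu]|\big)^2\ls\mathbb D .
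\]
In the terms with $\boldsymbol\ell$ we put all derivatives on $\omega\boldsymbol\ell/\bar u$. On the strips, the difference of the total fluxes is $O(|w|+\e|D[\bu]|)$. So these terms, including their boundary terms, are $O(\sqrt{\mathbb D\mathbb G}+R^2)$. Since $k\gtrsim k_0$ and $\omega\le1$, \eqref{w3} shows that the terms with $f$ and $g$ are $O(R\sqrt{\mathbb D+\mathbb G})$. The inflow part of $\mathbb G$ is $O(R^2)$, again by \eqref{w3}. We obtain
\begin{equation}\label{DD}
\mathbb D\ls R^2+\omega(L)\big(\|\mathbf g_L\|^2+\e^2\|\mathbf g_L'\|^2\big).
\end{equation}

\emph{Step 3: the exit points of the streamlines.} The streamline $\psi$ has height $y(x,\psi)=2\psi/M+\cI\tau$. Put $\Xi=\cI[\tau]$. Then
\[
\mathbf g_L=\bu_{out}(y(L,\cdot))-\bu_{out}(\bar y),\qquad y(L,\cdot)-\bar y=\Xi(L,\cdot).
\]
Between $y(L,\psi)$ and $\bar y(\psi)$, the function $d(y)$ is comparable to $d(\psi)$. So \eqref{H3} gives
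\begin{equation}\label{gL}
\|\mathbf g_L\|+\e\|\mathbf g_L'\|\ls\|\Xi(L,\cdot)/d\|+\se\,\|w(L,\cdot)\| .
\end{equation}
The first component of the equation reads $[\tau]_x-[\theta]_\psi=-f_0$. Hence $\Xi_x=[\theta]-\cI f_0$. Hardy's inequality gives $\|\cI z/d\|\ls\|z\|$ for $z\in L^2(0,M)$. Also $\int_0^L\|f_0(x,\cdot)\|\,dx\ls R$, because $\int_0^Lk_0\ls1$. Thus, for every $x$,
\[
\|\Xi(L,\cdot)/d\|\ls\|w(x,\cdot)\|+\frac1{\se}\int_x^L\|w(x',\cdot)\|\,dx'+R .
\]
Square this and average over $I_\nu=[L-\e/\nu,L]$. On $I_\nu$ we have $k\gtrsim1/\e$ and $\omega\ge\omega(L)$, so $\omega(L)\int_{I_\nu}\|w\|^2dx\ls\e\mathbb D$. It follows that
\[
\omega(L)\|\Xi(L,\cdot)/d\|^2\ls(\nu+\e/\nu)\mathbb D+R^2 .
\]
Insert this and \eqref{gL} into \eqref{DD}. Choosing $\nu$ small, and then $\e_0$ small, gives $\mathbb D\ls R^2$. Since $\omega\ge\exp(-KL-2\eta-\eta/\nu)$, this proves \eqref{key}.
\end{proof}

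\subsection{Uniqueness and uniform bounds}

\begin{lemma}\label{uniq}
If $\kappa$ is small, then a solution in $\cS_\kappa$ is the only solution with the same data which satisfies \eqref{class}.
\end{lemma}

\begin{proof}
In this proof $\bar W$ denotes the solution in $\cS_\kappa$ and $W$ the other one. We use the stretched variables. Subtract $\rho/\bar\rho$ times the momentum equation for $\bar W$ from that for $W$, and multiply by $[\bu]$. The two continuity equations give
\begin{multline*}
\dv\Big(\rho\bu\big(\tfrac12|[\bu]|^2+[i]\big)-\bar\bu[P]\Big)-[\bu]\cdot\cL[\bu]\\
=-\rho[\bu]\cdot([\bu]\cdot\nabla)\bar\bu-\big([P]-P'(\bar\rho)[\rho]\big)\dv\bar\bu-\frac{[\rho]}{\bar\rho}[\bu]\cdot\cL\bar\bu .
\end{multline*}
The first component of the flux is $\rho uE$. Its normal component vanishes on $\Gamma_{in}$ and on the walls, and is nonnegative on $\Gamma_{out}$. Multiply by $e^{-2\eta_1x}$, with $\eta_1>0$ small and fixed, and integrate. Put $\mathsf n=\|e^{-\eta_1x}[\rho]\|^2+\|e^{-\eta_1x}[\bu]\|_{H^1}^2$. By \eqref{coer}, the left side is at least $\mathsf n/C$. By \eqref{mult}, the right side is at most $C\kappa\mathsf n$. So $\mathsf n=0$.
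\end{proof}

We now fix $\kappa$ so that Section 3 and Lemma \ref{uniq} apply and $C_1\kappa\le\frac12$. The numbers $\delta_0$ and $\e_0$ are chosen afterwards.

\begin{lemma}\label{improve}
Let $W\in\cS_\kappa$ be a solution with admissible data, and let $w$ be as in Theorem \ref{stab}. Then
\begin{equation}\label{winf}
\|w\|_{L^\infty}\ls\min(\sigma,\e^\beta).
\end{equation}
Moreover, $W$ takes values in $\cK_{\kappa/2}$, and $C_1(\osc W+\mathfrak d)\le\kappa/2$.
\end{lemma}

\begin{proof}
Use the stream function of $W$ to regard $\bar W$ and $w$ as functions on $\Omega_\e$. Put $\varrho=\min(\sigma,\delta_0+\e^{1/16})$. By \eqref{key} and \eqref{w1}, on every square $Q\subset\Omega_\e$ of side $3$,
\[
\|w\|_{L^2(Q)}\ls R/\se=\sigma\e^{1/16}\ls\varrho,\qquad\|\nabla\bar W\|_{L^\infty(Q)}\ls\varrho .
\]
With \eqref{dd}, this gives $\osc W+\mathfrak d\ls\varrho$. Since $W=\cT W$, \eqref{T1} gives $N(W)\ls\varrho$. Hence $\|w\|_{W^{1,p}(Q)}\ls\varrho$. The Gagliardo--Nirenberg inequality
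\[
\|w\|_{L^\infty(Q)}\ls\|w\|_{L^2(Q)}^{\vartheta}\|w\|_{W^{1,p}(Q)}^{1-\vartheta},\qquad\vartheta=\frac{p-2}{2(p-1)},
\]
gives \eqref{winf}. The remaining assertions hold for small $\delta_0$ and $\e_0$, because $\bar W$ takes values in $\cK_{C(\delta_0+h)}$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\e\le\e_0$.

\emph{Step 1: a path of admissible data.} The parameters $(U,\phi_0,\phi_1,W^e_{in})$ satisfying \eqref{H1}--\eqref{H2} form a convex set. It contains the constant flow $(\rho^*,u_*,0)$, with $\phi_j=0$. Join this flow to the given parameters by a segment, and define $V_j$ by \eqref{com}. Along the segment, $\bu^s(L,\cdot)$ varies continuously in $C^0$. This follows from the uniform bounds and the uniqueness in Theorem \ref{euler} and Lemma \ref{para}, by the Arzel\`a--Ascoli theorem.

Extend $\bu^s(L,\cdot)$ by odd reflection about its end values $(V_j,0)$, and convolve with an even mollifier of width $\e$. By \eqref{Ws}, the result $\bu^\natural$ satisfies \eqref{com}, $\|\bu^\natural-\bu^s(L,\cdot)\|_{L^\infty}\le C\se$ and $|\bu^\natural|_{out}\le C$, with $C$ independent of $A_1$. We may assume from the start that $A_1\ge C$. Then $\bu^\natural$ is an admissible outflow datum along the whole segment. At the end of the segment, join $\bu^\natural$ linearly to $\bu_{out}$. We obtain a path of admissible data, continuous in $W^{2,\infty}$, which we parametrize by $t\in[0,1]$.

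\emph{Step 2: continuation.} Let $\cT_t$ be the map of Theorem \ref{linear} for the data at $t$. Let $\mathcal J$ be the set of $t$ for which there is a solution in $\cS_\kappa$. The constant flow shows that $0\in\mathcal J$. The set $\cS_\kappa$ is weakly compact in $W^{1,p}\times W^{2,p}$ and compact in $C^0\times C^1$. So $\mathcal J$ is closed.

Let $t_0\in\mathcal J$, with solution $W_*$. The set $\mathcal B=\{\tilde W\in\cS_\kappa:\|\tilde W-W_*\|_*\le r\}$ is complete for $\|\cdot\|_*$. For $\tilde W\in\mathcal B$ and $t$ close to $t_0$, Theorem \ref{linear} gives
\[
\|\cT_t\tilde W-W_*\|_*\le\|\cT_t\tilde W-\cT_{t_0}\tilde W\|_*+\tfrac12r\le r .
\]
Thus $\osc\cT_t\tilde W\le\osc W_*+C_\e r$. Take $r$ small, depending on $\e$, and then $|t-t_0|$ small. By \eqref{T1} and Lemma \ref{improve}, $N(\cT_t\tilde W)\le\kappa$. By interpolation, $\cT_t\tilde W$ is uniformly close to $W_*$, which takes values in $\cK_{\kappa/2}$. So $\cT_t$ maps $\mathcal B$ into itself, and by \eqref{T2} it is a contraction. Hence $\mathcal J$ is open, and $\mathcal J=[0,1]$. This gives $W^\e\in\cS_\kappa$. Its uniqueness in the class \eqref{class} is Lemma \ref{uniq}.

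\emph{Step 3: return to the variables $(x,y)$.} Let $y=y(x,\psi)=\int_0^\psi\tau^\e$. By \eqref{w1} and \eqref{winf}, $W^\e=\hat W(\psi)+O(\sigma)$. Integrating $\tau^\e-y_0'$ gives $y-y_0=O(\sigma)$. This proves the first bound in \eqref{rates}.

By \eqref{key} and the construction of $\bar W$, we have $\|W^\e-\check W\|_{L^2(\Sigma)}\ls\e^{1/4}$. Integrating $\tau^\e-\check\tau$, we get the same bound for the difference of the heights of the corresponding streamlines. Since $W^e$ is Lipschitz, the second bound in \eqref{rates} follows.

Since $\rho u$ is constant in \eqref{ode}, $\bar\tau-\tau^a=O(\e|\xi|e^{\mu\xi})$. So $y_\psi=\tau^a+O(\e^\beta)$ by \eqref{winf}. Apply \eqref{a3} to the map $y(x,\cdot)$, first at $x$ and then at $L$. This gives
\[
W^a(x,\psi)=W^s(x,y)+O(\e^\beta),\qquad W^a(L,\psi)=W^s(L,y)+O(\e^\beta+\e|\xi|).
\]
Also $|y-\bar y|\ls(\e^\beta+\e|\xi|)d$, so $\bu_{out}(\bar y)=\bu_{out}(y)+O(\e^\beta+\e|\xi|)$. The derivatives of $W^{out}$ with respect to its parameters are $O(e^{\mu\xi})$. Now \eqref{exp} follows from $W^\e=W^a+W^l+w$.
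\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\phi_j=0$, $u_*=\min U$, and $A,A_1$ large. Then $\delta\ls\delta_*$ and $\sigma\ls\delta_*+\e$. Theorem \ref{euler} and the maximum principle for \eqref{bl} give $|W^s-W^0|\ls\delta_*$. So the data are admissible if $\delta_1$ is small, and Theorem \ref{main2} applies.
\end{proof}

\begin{remark}\label{slow}
The conclusion fails for arbitrary outflow data. Let $W_{in}=W^0$. Let $\bu_{out}=(z(y),0)$ be smooth, independent of $\e$ and compatible, with $0<z\le\max U$. If $\int_0^2z$ is small enough, then no sequence of solutions with $\e\to0$ converges to $W^0$ in $L^{\max(3,\gamma)}(\Omega)$.

Indeed, testing the momentum equation with $\bu-\bu_b$ gives
\[
\frac1{\gamma-1}\Big(\int_{\Gamma_{out}}Pz-\int_{\Gamma_{in}}PU\Big)\le-\int_\Omega\big(P\dv\bu_b+\rho(\bu\cdot\nabla\bu_b)\cdot(\bu-\bu_b)\big)+C\e\|\nabla\bu_b\|^2 .
\]
Along such a sequence, the limit of the right side involves only $\bu_b$ and $\p_x\bu_b$. It is therefore bounded independently of $z$. But $\int_{\Gamma_{out}}\rho z=M$, so Jensen's inequality gives $\int_{\Gamma_{out}}Pz\ge aM^\gamma(\int z)^{1-\gamma}$. This is a contradiction when $\int z$ is small.
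\end{remark}

\appendix
\section{Weighted estimates for a parabolic equation}

On $(0,L+1)\times(0,\infty)$ we consider
\begin{equation}\label{pe}
b_x=\mathsf a\,b_{\zeta\zeta},\qquad\mathsf a=\rho_w(x)\sqrt{u_w(x)^2+2b},\qquad b(x,0)=g(x),\qquad b(0,\zeta)=b^0(\zeta).
\end{equation}

\begin{lemma}\label{para}
Let $b^0\in C^2$ be supported in $[0,C_0]$, with $b^0(0)=g(0)$. Assume that
\[
\|(\rho_w,u_w)\|_{W^{1,\infty}}\le C_0,\qquad m:=\|g\|_{W^{1,\infty}}+\|b^0\|_{C^2}\le C_0,\qquad\rho_w\ge1/C_0,
\]
and that $u_w^2+2z\ge1/C_0$ for every value $z$ of $g$ or $b^0$. Then \eqref{pe} has a unique solution which lies between the extreme values of the data and satisfies
\begin{equation}\label{pe1}
|b|+|b_x|+|b_\zeta|+|b_{\zeta\zeta}|\ls me^{-3\zeta}.
\end{equation}
The map $(\rho_w,u_w,g,b^0)\mapsto b$ is Lipschitz for the supremum norms. If in addition $\rho_w,u_w,g\in W^{2,\infty}$, $b^0\in C^3$ and $g'(0)=\mathsf a(0,0)(b^0)''(0)$, then
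\begin{equation}\label{pe2}
\|e^\zeta b_{xx}\|\ls m+\|g''\|+\|b^0\|_{H^3}.
\end{equation}
The constants depend only on $C_0$ and $L$.
\end{lemma}

\begin{proof}
First let the data be smooth, with $g$ constant and $b^0$ affine near zero. All compatibility conditions then hold. By the maximum principle the equation is uniformly parabolic, and it has a classical solution with bounded derivatives \cite[Chapters V and VI]{LSU}. Put $\mathcal P=\p_x-\mathsf a\p_\zeta^2$.

Since $\mathcal P(b-ge^{-\zeta})=O(me^{-\zeta})$, comparison with $\pm Cm(1-e^{-\zeta})$ gives $|b_\zeta(x,0)|\ls m$. The maximum principle for $b_\zeta$ then gives $|b_\zeta|\ls m$, so $|\mathsf a_\zeta|\ls1$. For $q=b_x$ we have $|\mathsf a_x|\ls1+|q|$ and
\[
\mathcal Pq=\frac{\mathsf a_x}{\mathsf a}q,\qquad\mathcal P(b_\zeta^2)=\frac{2\mathsf a_\zeta b_\zeta}{\mathsf a}q-\frac2{\mathsf a}q^2 .
\]
So $\mathcal P(\pm q+Kb_\zeta^2)\le C$ for a large constant $K$. Hence $|q|\ls1$ and $|\mathsf a_x|\ls1$. Now compare $b$ and $q$ with $\pm Cme^{Cx-3\zeta}$. Since $b_{\zeta\zeta}=q/\mathsf a$, this gives \eqref{pe1}.

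General data are uniform limits of data of this kind with comparable norms, so existence follows by compactness. The difference of two solutions satisfies $\mathcal P(b-\tilde b)=(\mathsf a-\tilde{\mathsf a})\tilde b_{\zeta\zeta}$. By \eqref{pe1}, the maximum principle gives Lipschitz dependence and uniqueness.

Under the additional assumptions, $q$ is continuous up to the corner by Schauder theory. The function $z=q-g'(x)e^{-3\zeta}$ vanishes at $\zeta=0$, has its initial value in $H_0^1$, and satisfies $\mathcal Pz=O((m+|g''|)e^{-3\zeta})$. Multiplying by $e^{2\zeta}z_x/\mathsf a$ and integrating in $\zeta$, we get
\[
\frac d{dx}\int_0^\infty e^{2\zeta}z_\zeta^2+\frac1C\int_0^\infty e^{2\zeta}z_x^2\le C\int_0^\infty e^{2\zeta}z_\zeta^2+C(m^2+|g''|^2).
\]
Gronwall's inequality gives \eqref{pe2}.
\end{proof}

\end{document}
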